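\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\hspace*{\fill}///\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Div}{div}

\title{An elementary proof of the bilipschitz estimate\\
for surfaces with bounded Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kuwert and Sch\"atzle proved that a closed surface of genus $p\geq1$ in $\R^3$
or $\R^4$, with Willmore energy below a certain threshold, has a M\"obius image
whose metric is uniformly equivalent to a conformal metric of constant
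curvature. We give a short proof using only the Gau{\ss}--Bonnet theorem,
linear estimates for the Laplacian and basic facts on Riemann surfaces.
It works in every codimension, and it shows that the additional energy
restriction originally imposed in $\R^4$ is unnecessary.
\end{abstract}

\section{Introduction}

Let $f:\Sigma\to\R^n$ be a smooth immersion of a closed, connected, oriented
surface of genus $p$, with induced metric $g$, area measure $\mu_g$, second
fundamental form $A$ and mean curvature vector $\vec H=\Delta_gf$.
Its Willmore energy is
\[
\W(f)=\frac14\int_\Sigma|\vec H|^2\dd\mu_g .
\]
With $K$ the Gau{\ss} curvature and $A^\circ$ the tracefree part of $A$, the
Gau{\ss} equation and the Gau{\ss}--Bonnet theorem give
\begin{equation}\label{gauss}
\tfrac14|\vec H|^2=K+\tfrac12|A^\circ|^2,\qquad |K|\leq\tfrac12|A|^2,\qquad
\int_\Sigma|A|^2\dd\mu_g=4\W(f)+8\pi(p-1).
\end{equation}
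Write $\beta^n_p$ for the infimum of $\W$ in genus $p$, and set
\[
\tilde\beta^n_p=\min\Big\{4\pi+\sum_i(\beta^n_{p_i}-4\pi):\
1\leq p_i<p,\ \sum_ip_i=p\Big\},\qquad\tilde\beta^n_1=\infty .
\]
Our purpose is to give a simple proof of the following estimate.

\medskip\noindent{\bf Theorem \ref{main}} {\em Let $n\geq3$, $p\geq1$,
$\delta>0$, and let $f:\Sigma\to\R^n$ have genus $p$ and
\begin{equation}\label{bound}
\W(f)\leq\min(8\pi,\tilde\beta^n_p)-\delta .
\end{equation}
Then for a suitable M\"obius transformation $\phi$, the metric induced by
$\phi\circ f$ equals $e^{2u}g_0$, where $g_0$ has constant curvature and
$\max_\Sigma|u|\leq C(n,p,\delta)$.}

\medskip
For $n=3$ this is the main theorem of Kuwert and Sch\"atzle
\cite[Theorem 4.1]{KS12}, who also show that the threshold is optimal there.
For $n=4$ they assume in addition that $\W(f)\leq\beta^4_p+8\pi/3-\delta$.
Sch\"atzle \cite{Sch13} extended the estimate to all codimensions under a
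restriction of the same kind. As far as we know, the statement without such a
restriction is new for $n\geq4$. Part of the assertion is that the conformal
type cannot degenerate, and we prove this as well.

\medskip\noindent{\bf Theorem \ref{moduli}} {\em Under assumption
{\rm(\ref{bound})}, the normalized constant curvature metric conformal to $g$
has injectivity radius at least $c(n,p,\delta)>0$.}

\medskip
In \cite{KS12} this is deduced from the bilipschitz estimate. Direct proofs in
all codimensions are due to Kuwert and Li \cite{KL12} and to Rivi\`ere
\cite{Riv13}; see \cite{SSW26} for the degeneration occurring at energy $8\pi$.
The compactness theorem of \cite{KL12} bounds the conformal factor only away
from the points where curvature concentrates, so it does not contain
Theorem \ref{main}.

The proof in \cite{KS12} combines Simon's graphical decomposition \cite{Sim93},
varifold compactness, and an extension of the Hardy space estimates of M\"uller
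and \v Sver\'ak \cite{MS95}. The last of these is the source of the extra
restriction for $n=4$, and \cite{KL12,Sch13} also build on \cite{MS95}.
None of these tools is used here, nor is Wente's inequality. Instead we study
the mean value $V(t)$ of the conformal factor over a coordinate circle of radius
$e^t$. A holonomy computation shows that the distance from $V'$ to the integers
is integrable in $t$. The identity behind the Li--Yau inequality shows that
$V$ has slope strictly between $-1$ and $1$ over long intervals, provided that no
small disc carries more than half of the energy. These two facts bound the
oscillation of $V$. The proviso can be met by an inversion, because $\R^n$ is
contractible and $\Sigma$ is not.

Section 2 contains three lemmas. The oscillation estimate is proved in
Section 3. In Section 4 we find the inversion and deduce Theorem \ref{main}.
Section 5, which depends only on Section 2, proves Theorem \ref{moduli}.
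Apart from textbook material, the only result we quote is the collar lemma.

\section{Preliminaries}

From now on $p\geq1$, and $g_0=e^{-2u}g$ is the conformal metric which is flat
of area one for $p=1$, and has curvature $-1$ for $p\geq2$. Its open balls are
denoted by $B_\varrho(y)$. We write $D_r=\{z\in\C:|z|<r\}$, and by a {\em chart}
we mean a conformal embedding $D_2\to\Sigma$. Derivatives and norms in a chart
are Euclidean. For $w\in L^1(\Sigma)$ let $\Delta w$ be the distribution
$\psi\mapsto\int w\,\Delta_g\psi\dd\mu_g$. It is conformally invariant, and if
it is a measure we denote its total variation by $\|\Delta w\|$. Since
$-\Delta u=K\mu_g-K_{g_0}\mu_{g_0}$, we have by (\ref{gauss})
\begin{equation}\label{total}
\int_\Sigma|A|^2\dd\mu_g+\|\Delta u\|\leq C(p)\qquad\mbox{if }\W(f)\leq8\pi .
\end{equation}

The first lemma is a form of Simon's monotonicity identity \cite{Sim93}, and it
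contains the Li--Yau inequality \cite{LY82}. We call
$\sigma=\frac14|\vec H|^2\mu_g$ the Willmore measure of $f$, and for $a\in\R^n$
we put
\[
h_a=\log|f-a|,\qquad\sigma_a=\sigma+2\Delta h_a,\qquad
I_a(x)=\frac{x-a}{|x-a|^2}.
\]

\begin{lemma}\label{measure}
\begin{itemize}
\item[\rm(a)] $\sigma_a$ is a nonnegative measure of total mass $\W(f)$, with an
atom of mass $4\pi$ at each point of $f^{-1}\{a\}$. Moreover, with $\perp$
denoting the normal component,
\begin{equation}\label{perp}
\int_\Sigma\frac{|(f-a)^\perp|^2}{|f-a|^4}\dd\mu_g\leq\W(f).
\end{equation}
\item[\rm(b)] Away from $f^{-1}\{a\}$, $\sigma_a$ is the Willmore measure of
$I_a\circ f$. This is a local identity.
\item[\rm(c)] For open $U\subseteq\Sigma$, the function $a\mapsto\sigma_a(U)$ is
lower semicontinuous on $\R^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X=f-a$. Where $X\neq0$ we have
$\Delta_gh_a=\langle\vec H,X\rangle/|X|^2+2|X^\perp|^2/|X|^4$. In a chart
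centered at a zero of $X$ we have $X^\perp=O(|z|^2)$ and $Dh_a=z/|z|^2+O(1)$.
Green's formula therefore gives
\[
\sigma_a=\Big|\frac{\vec H}2+\frac{2X^\perp}{|X|^2}\Big|^2\mu_g
+4\pi\sum_{f(y)=a}\delta_y .
\]
The total mass is $\W(f)$ because $\Delta h_a$ annihilates constants. Now
(\ref{perp}) follows from the triangle inequality in $L^2(\mu_g)$.

The metric of $I_a\circ f$ is $e^{-4h_a}g$, so its curvature measure is
$K\mu_g+2\Delta h_a$. As $|A^\circ|^2\mu_g$ is M\"obius invariant, (b) follows
from the first identity in (\ref{gauss}).

Since $f$ is an immersion of a compact surface,
$\mu_g\{|f-a|<r\}\leq C(f)r^2$ for all $a$ and $r$. Hence $h_a$ is bounded in
$L^2$ for bounded $a$, and $a\mapsto h_a\in L^1$ is continuous by Vitali's
theorem. Thus $\int\psi\dd\sigma_a$ is continuous in $a$ for smooth $\psi$.
Taking the supremum over $\psi\in C^\infty_c(U)$ with $0\leq\psi\leq1$ gives (c).
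\end{proof}

Next we need a gradient bound which is independent of the conformal type.
Estimates of this kind appear in \cite{LR13,LS25}. The following version comes
from the classical duality argument for equations with measure data.

\begin{lemma}\label{gradient}
If $w\in W^{1,1}(\Sigma)$ and $\Delta w$ is a finite measure, then in every chart
\[
\|Dw\|_{L^{3/2}(D_1)}\leq C\|\Delta w\|,\qquad\mbox{with $C$ universal.}
\]
\end{lemma}

\begin{proof}
Let $Y\in C^\infty_c(D_1,\R^2)$ with $\|Y\|_{L^3}\leq1$. Solve
$\Delta\psi=(\Div Y)\dd x$ on $\Sigma$, normalized by $\int_{D_2}\psi\dd x=0$.
Testing with $\psi$ gives $\int_\Sigma|D\psi|_g^2\dd\mu_g\leq\|Y\|_{L^2}^2\leq C$,
so $\|\psi\|_{L^2(D_2)}\leq C$ by Poincar\'e's inequality. The Newtonian
potential $\psi_0$ of $\Div Y$ in the plane satisfies
$|\psi_0|\leq|z|^{-1}*|Y|\leq C$ by H\"older's inequality. As $\psi-\psi_0$ is
harmonic on $D_2$, we get $|\psi|\leq C$ on $\overline{D_1}$. By the maximum
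principle on $\Sigma-D_1$, this bound holds on all of $\Sigma$. Hence
\[
\Big|\int_{D_1}\langle Dw,Y\rangle\dd x\Big|
=\Big|\int_\Sigma\psi\dd(\Delta w)\Big|\leq C\|\Delta w\|,
\]
and we take the supremum over $Y$.
\end{proof}

The last lemma takes the place of compensated compactness. That conformal
factors have integer growth rates is known at ends \cite{MS95}, at branch points
\cite{KL12} and in necks \cite{MR19,SSW26}. The idea of integrating a quadratic,
isoperimetric type inequality over circles is borrowed from Topping's proof of
Wente's inequality \cite{Top97}.

\begin{lemma}\label{holonomy}
Let $f:D_2\to\R^n$ be an immersion with metric $g=e^{2v}|{\rm d}z|^2$. Put
$E=\int_{D_1}|A|^2\dd\mu_g$, and let $V(t)$ be the mean value of $v$ over
$\{|z|=e^t\}$. Then
\begin{equation}\label{integer}
\int_{-\infty}^0|V''|\dd t\leq\frac E{4\pi}\qquad\mbox{and}\qquad
\int_{-\infty}^0\dist(V',\Z)\dd t\leq2\pi E .
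\end{equation}
If $E\leq2\pi$, then $|V(t)-v(0)|\leq2\pi E$ for all $t\leq0$.
\end{lemma}

\begin{proof}
The equation $-\Delta v=Ke^{2v}$ gives
$2\pi V'(t)=-\int_{D_{e^t}}K\dd\mu_g$, which implies the first inequality.

Fix $t\leq0$. Let $e_1(\theta),e_2(\theta)\in\R^n$, $0\leq\theta\leq2\pi$, be a
parallel orthonormal tangent frame along the curve $f(e^{t+i\theta})$, and let
$L=\int_{|z|=e^t}|A|\dd s_g$. The derivatives $e_j'$ are normal to the surface,
and $\int_0^{2\pi}|e_j'|\dd\theta\leq L$. Hence for $j=1,2$
\[
\big|\langle e_1(2\pi)-e_1(0),e_j(0)\rangle\big|
=\Big|\int_0^{2\pi}\langle e_1'(\theta),e_j(0)-e_j(\theta)\rangle\dd\theta\Big|
\leq L^2 .
\]
By Gau{\ss}--Bonnet, $e_1(2\pi)$ is obtained by rotating $e_1(0)$ in the tangent
plane through the angle $\pm2\pi V'(t)$. Therefore
\[
4\dist(V'(t),\Z)\leq2|\sin\pi V'(t)|=|e_1(2\pi)-e_1(0)|\leq\sqrt2\,L^2 .
\]
By Cauchy--Schwarz, $L^2\leq2\pi\int_0^{2\pi}|A|^2e^{2v+2t}\dd\theta$.
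Integrating in $t$ gives the second inequality.

If $E\leq2\pi$ then $|V'|\leq1/2$, so that $|V'|=\dist(V',\Z)$. The last claim
follows since $V(t)\to v(0)$ as $t\to-\infty$.
\end{proof}

\section{Oscillation of the conformal factor}

The following estimate is the core of the proof. It involves no smallness
assumption on $A$, and its constant does not depend on $n$.

\begin{theorem}\label{osc}
Let $f:\Sigma\to\R^n$ have genus $p\geq1$ and metric $g=e^{2u}g_0$. Suppose that
for some $\delta>0$ and $0<\varrho\leq\min(1,\inj(\Sigma,g_0))$
\begin{equation}\label{half}
\W(f)\leq8\pi-\delta\qquad\mbox{and}\qquad
\sigma(B_\varrho(y))\leq4\pi-\delta/2\quad\mbox{for all }y\in\Sigma .
\end{equation}
Then $\osc_\Sigma u\leq C(p,\delta)\,\varrho^{-2}$.
\end{theorem}

\begin{proof}
All constants depend only on $p$ and $\delta$. Fix $y\in\Sigma$ and a chart
mapping $D_2$ onto $B_\varrho(y)$ and $0$ to $y$. In this chart
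$g_0=e^{2v_0}|{\rm d}z|^2$, where $e^{v_0}=\varrho/2$ for $p=1$, and
$e^{v_0}=2\tau/(1-\tau^2|z|^2)$ with $\tau=\frac12\tanh\frac\varrho2$ for
$p\geq2$. In both cases
\begin{equation}\label{background}
\varrho/4\leq e^{v_0}\leq\varrho\qquad\mbox{and}\qquad|Dv_0|\leq1 .
\end{equation}
Put $v=u+v_0$, $a=f(y)$ and $h=h_a$. By Lemma \ref{measure}(a) the point $a$ has
no other preimage, so $h$ is smooth away from $y$. For $t\leq0$ let $V(t)$ and
$M(t)$ be the mean values of $v$ and $h$ over $\{|z|=e^t\}$.

\medskip\noindent{\em Step 1: the slope of $M$.}
The divergence theorem gives
\[
4\pi M'(t)=\sigma_a(D_{e^t})-\sigma(D_{e^t}).
\]
By Lemma \ref{measure}(a) and (\ref{half}), the first term lies in
$[4\pi,8\pi-\delta]$ and the second in $[0,4\pi-\delta/2]$. Thus
\begin{equation}\label{slopeM}
\eta\leq M'(t)\leq2-\eta,\qquad\mbox{where }\eta=\delta/(8\pi).
\end{equation}

\noindent{\em Step 2: comparison of $V$ and $M$.} We claim that
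\begin{equation}\label{compare}
|V(t)+t-M(t)|\leq C\qquad\mbox{for all }t\leq0 .
\end{equation}
Pass to the rescaled chart $z\mapsto e^tz$. There the conformal factor is
$\tilde v(z)=v(e^tz)+t$, and $h$ becomes $\tilde h(z)=h(e^tz)$. The quantity to
be estimated is the mean value $\bar w$ of $w=\tilde v-\tilde h$ over
$\partial D_1$. We have $\|\Delta h\|\leq\W(f)$ by Lemma \ref{measure}(a).
Applying Lemma \ref{gradient} to $h$ and $u$, and using (\ref{total}),
(\ref{background}) and Poincar\'e's inequality, we obtain
\begin{equation}\label{poincare}
\|D\tilde h\|_{L^{3/2}(D_1)}+\|D\tilde v\|_{L^{3/2}(D_1)}\leq C,
\qquad\int_{D_1}|w-\bar w|\dd x\leq C .
\end{equation}
Splitting $f-a$ into its tangential and normal parts gives
\[
e^{2w}=\frac{e^{2\tilde v}}{|f-a|^2}
=|D\tilde h|^2+\frac{|(f-a)^\perp|^2}{|f-a|^4}\,e^{2\tilde v}.
\]
Hence $\|e^w\|_{L^{3/2}(D_1)}\leq C$ by (\ref{poincare}) and (\ref{perp}). As
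$w\leq e^w$, (\ref{poincare}) yields $\bar w\leq C$.

For the lower bound let $S=\{z\in D_1:e^w\geq\eta\}$. By (\ref{slopeM}) and
H\"older's inequality,
\[
2\pi\eta\leq2\pi\int_0^1M'(t+\log r)\dd r\leq\int_{D_1}|D\tilde h|\dd x
\leq\int_{D_1}e^w\dd x\leq\pi\eta+C|S|^{1/3}.
\]
So $|S|\geq1/C$. Since $|S|(\log\eta-\bar w)\leq C$ by (\ref{poincare}), we get
$\bar w\geq-C$. This proves (\ref{compare}), and together with (\ref{slopeM})
it gives
\begin{equation}\label{slopeV}
|V(t)-V(s)|\leq(1-\eta)(t-s)+C\qquad\mbox{for }s\leq t\leq0 .
\end{equation}

\noindent{\em Step 3: the oscillation of $V$.}
By the one-dimensional area formula, (\ref{integer}) and (\ref{total}),
\[
\int_0^1\#\{t<0:V'(t)\in c+\Z\}\dd c=\int_{-\infty}^0|V''|\dd t\leq C .
\]
So for some $c\in(\frac14,\frac34)$ there are at most $C$ points at which
$V'\in c+\Z$. They divide $(-\infty,0)$ into a bounded number of intervals.
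On each such interval $J$ there is an integer $N$ with $N+c-1<V'<N+c$. This
implies $|V'-N|<3/4$, and hence $|V'-N|\leq3\dist(V',\Z)$. By (\ref{integer}),
\[
|V(t)-V(s)-N(t-s)|\leq C\qquad\mbox{for }[s,t]\subseteq J .
\]
If $N=0$, this says that $\osc_JV\leq C$. If $N\neq0$, then comparison with
(\ref{slopeV}) gives $\eta(t-s)\leq C$, and (\ref{slopeV}) again yields
$\osc_JV\leq C$. Summing over the intervals, we find $|v(0)-V(0)|\leq C$.

\medskip\noindent{\em Step 4: conclusion.}
The gradient bound in (\ref{poincare}) for $t=0$ and Poincar\'e's inequality give
$\int_{D_1}|v-V(0)|\dd x\leq C$. By Step 3 and (\ref{background}),
\[
\int_{B_{\varrho/4}(y)}|u-u(y)|\dd\mu_{g_0}\leq C\varrho^2
\qquad\mbox{for every }y\in\Sigma .
\]
Balls of radius $r\leq\varrho$ have area at least $\pi r^2$. If
$\dist(y,y')\leq\varrho/8$, then integrating over $B_{\varrho/8}(y)$ shows that
$|u(y)-u(y')|\leq C$. Finally $(\Sigma,g_0)$ has area at most $4\pi p$, and
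hence diameter at most $C/\varrho$. So any two points are joined by at most
$C\varrho^{-2}$ steps of length at most $\varrho/8$.
\end{proof}

\section{Choice of the M\"obius transformation}

Kuwert and Sch\"atzle \cite[Lemma 4.1]{KS12} arrange that small balls of $\R^n$
carry at most half of $\int|A^\circ|^2\dd\mu_g$. We need the analogous statement
for the Willmore measure and for balls of $(\Sigma,g_0)$. The proof is
topological, in the spirit of the balancing arguments in \cite{Her70,LY82}.

\begin{lemma}\label{balance}
Let $\W(f)<8\pi$ and $0<\varrho\leq\frac14\inj(\Sigma,g_0)$. Then there is a
point $a\in\R^n-f(\Sigma)$ such that
\[
\sigma_a(B_\varrho(y))\leq\tfrac12\W(f)\qquad\mbox{for all }y\in\Sigma .
\]
\end{lemma}

\begin{proof}
Let $U_y=\{a\in\R^n:\sigma_a(B_\varrho(y))>\frac12\W(f)\}$. By
Lemma \ref{measure} these sets are open, and
\begin{equation}\label{cover}
f(y)\in U_y,\qquad\quad
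U_y\cap U_{y'}\neq\emptyset\ \Longrightarrow\ \dist(y,y')<2\varrho .
\end{equation}
Indeed $\sigma_{f(y)}$ has an atom of mass $4\pi>\frac12\W(f)$ at $y$, and two
disjoint balls cannot both carry more than half of $\sigma_a$. Any point outside
$\bigcup_yU_y$ has the required properties. So suppose that the $U_y$ cover
$\R^n$, and take a locally finite partition of unity $\chi_i$ with
${\rm spt}\,\chi_i\subseteq U_{y_i}$.

As $4\varrho\leq\inj(\Sigma,g_0)$, any finite subset of $\Sigma$ of diameter less
than $2\varrho$ lifts isometrically to the universal cover, and the lift is
unique up to a deck transformation. Given $a\in\R^n$, lift in this way the
points $y_i$ with $a\in{\rm spt}\,\chi_i$, which is possible by (\ref{cover}).
The cover is the Euclidean or the hyperbolic plane, so the function
$\sum_i\chi_i(a)\dist(\,\cdot\,,\tilde y_i)^2$ has a unique minimum point. This
barycenter depends continuously on the weights, and it lies in every ball
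containing the $\tilde y_i$. Projecting it to $\Sigma$ defines a continuous map
$P:\R^n\to\Sigma$.

For $a=f(y)$, (\ref{cover}) allows us to lift $y$ together with the $y_i$.
Hence $\dist(P(f(y)),y)<2\varrho$, and $P\circ f$ is homotopic to the identity
along shortest geodesics. But $P\circ f$ factors through $\R^n$, so $\Sigma$
would be contractible. This is a contradiction.
\end{proof}

We can now deduce the main result, using Theorem \ref{moduli} from the next
section.

\begin{theorem}\label{main}
Let $n\geq3$, $p\geq1$, $\delta>0$, and let $f:\Sigma\to\R^n$ have genus $p$ and
$\W(f)\leq\min(8\pi,\tilde\beta^n_p)-\delta$. Then for a suitable M\"obius
transformation $\phi$, the metric induced by $\phi\circ f$ equals $e^{2u}g_0$,
where $g_0$ has constant curvature and
\[
\max_\Sigma|u|\leq C(n,p,\delta).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{moduli} there is $\varrho=\varrho(n,p,\delta)\in(0,1]$ with
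$4\varrho\leq\inj(\Sigma,g_0)$. Choose $a$ by Lemma \ref{balance}. The immersion
$I_a\circ f$ has the same conformal structure and the same energy as $f$, and
its Willmore measure is $\sigma_a$. It therefore satisfies (\ref{half}), and
Theorem \ref{osc} bounds the oscillation of its conformal factor. Let $\phi$ be
$I_a$ followed by a dilation which makes this factor vanish at one point.
\end{proof}

\section{Bounds for the conformal type}

As in \cite{KL12,Riv13}, we rescale the immersions on a long conformal cylinder.
The comparison with $\tilde\beta^n_p$ by cutting and pasting goes back to
\cite{Sim93} and is also used in \cite{KS12}.

Let $Z=\C/2\pi i\Z$, with coordinate $\zeta=t+i\theta$, and let
$Z_T=\{|t|<T\}$. A shortest closed geodesic of $(\Sigma,g_0)$ is simple and
noncontractible, and has length $\ell=2\inj(\Sigma,g_0)$. For $p\geq2$ the collar
lemma \cite[Theorem 4.1.1]{Bus92}, written in conformal coordinates, says that
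it has a neighborhood isometric to $Z_T$ with the metric
\[
\Big(\frac{\ell}{2\pi\cos(\ell t/2\pi)}\Big)^2|{\rm d}\zeta|^2,\qquad
\mbox{where }T=\frac{2\pi}\ell\arctan\frac1{\sinh(\ell/2)} .
\]
For $p=1$, cutting along the geodesic gives $Z_{\pi/\ell^2}$ with the metric
$(\ell/2\pi)^2|{\rm d}\zeta|^2$. In both cases, for small $\ell$, we obtain a
conformally embedded cylinder with noncontractible circles $\{t={\rm const}\}$,
\begin{equation}\label{collar}
Z_{1/\ell}\subseteq\Sigma,\qquad\mbox{on which }\
g_0=e^{2v_0}|{\rm d}\zeta|^2\ \mbox{ with }|Dv_0|\leq1 .
\end{equation}

\begin{theorem}\label{moduli}
Let $n\geq3$, $p\geq1$, $\delta>0$. If $f:\Sigma\to\R^n$ has genus $p$ and
$\W(f)\leq\min(8\pi,\tilde\beta^n_p)-\delta$, then
$\inj(\Sigma,g_0)\geq c(n,p,\delta)>0$.
\end{theorem}

\begin{proof}
Otherwise there are such immersions $f_j$ with $\ell_j\to0$. We pass to
subsequences without comment. Divide the cylinder (\ref{collar}) into about
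$\ell_j^{-1/2}$ equal parts, and select the one on which $\int|A_j|^2$ is least.
By (\ref{total}), after a translation in $t$ we have cylinders
$Z_{T_j}\subseteq\Sigma$ with
\begin{equation}\label{neck}
T_j\to\infty\qquad\mbox{and}\qquad\int_{Z_{T_j}}|A_j|^2\dd\mu_{g_j}\to0 .
\end{equation}

\noindent{\em Step 1: the limit.} We show that, after composing the $f_j$ with
similarities and possibly replacing $\zeta$ by $-\zeta$, there is an integer
$k\geq1$ such that
\begin{equation}\label{limit}
f_j\to F\quad\mbox{in }W^{2,2}_{loc}(Z),\qquad\mbox{where }
F(\zeta)=e^{k\zeta}\in\C\subseteq\R^n .
\end{equation}
Write $g_j=e^{2v_j}|{\rm d}\zeta|^2$. Translate and dilate so that $f_j(0)=0$
and $v_j$ has mean value zero on $D_1$. Discs of radius $2$ embed into $Z$.
Hence Lemma \ref{gradient}, (\ref{total}) and (\ref{collar}) bound $Dv_j$ in
$L^{3/2}$ by $C(p)$ on every unit disc centered in $Z_{T_j-2}$. By Rellich's
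theorem $v_j\to v$ in $L^1_{loc}(Z)$, and $v$ is harmonic by (\ref{neck}).
The gradient of $v$ is bounded by the mean value property, hence constant by
Liouville's theorem. So $v=kt$ for some $k\in\R$. By the last statement of
Lemma \ref{holonomy} and (\ref{neck}), the difference between $v_j(\zeta)$ and
the mean value of $v_j$ on the unit disc about $\zeta$ tends to zero uniformly.
Thus $v_j\to kt$ locally uniformly.

Consequently the $f_j$ are locally uniformly Lipschitz, and
$\Delta f_j=e^{2v_j}\vec H_j\to0$ in $L^2_{loc}$. They converge locally uniformly
to a harmonic map $F$. By the interior $L^2$ estimate for $f_j-F$, the
convergence holds in $W^{2,2}_{loc}$. The limit has metric
$e^{2kt}|{\rm d}\zeta|^2$, and its second fundamental form vanishes by
(\ref{neck}) and Fatou's lemma. So $F$ is a holomorphic map into a suitably
oriented plane, with $|F'|=e^{kt}$. This means that $F'$ is a constant multiple
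of $e^{k\zeta}$. Periodicity of $F'$ gives $k\in\Z$, and periodicity of $F$ gives
$k\neq0$. This proves (\ref{limit}).

\medskip\noindent{\em Step 2: $k=1$ and the cylinder separates $\Sigma$.}
Let $\nu$ be the outer normal of $Z_T$. As $T\to\infty$ we have
\[
2\int_{\partial Z_T}\partial_\nu\log|F-a|\dd\theta\to4\pi k,
\qquad\mbox{uniformly for }a\in\R^n\mbox{ with }|a|=1 .
\]
By (\ref{limit}), on each circle $f_j\to F$ uniformly and $Df_j\to DF$ in $L^2$.
Let $\sigma_{j,a}$ be the measures of Lemma \ref{measure} for $f_j$. We can thus
fix $T$ so that for large $j$
\[
\sigma_{j,a}(Z_T)\geq2\int_{\partial Z_T}\partial_\nu\log|f_j-a|\dd\theta
>4\pi k-\delta\qquad\mbox{whenever }|a|=1 .
\]
The total mass is at most $8\pi-\delta$. Hence $k=1$ and
$\sigma_{j,a}(\Sigma-Z_T)<4\pi$. By Lemma \ref{measure}(a), no point of
$\Sigma-Z_T$ is mapped to $a$. In other words $|f_j|\neq1$ on $\Sigma-Z_T$.
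But $|f_j|>1$ on $\{t=T\}$ and $|f_j|<1$ on $\{t=-T\}$, so $\Sigma-Z_T$ is
disconnected. Since the circles are noncontractible, its two components have
genera $p_+,p_-\geq1$ with $p_++p_-=p$. For $p=1$ this is already a
contradiction.

\medskip\noindent{\em Step 3: cutting and pasting.}
By (\ref{limit}) and Fubini's theorem there are $t_j\in(0,1)$ such that
\[
b_j:=(f_j-F)(t_j,\cdot)\to0\ \mbox{ in }W^{2,2}(S^1),\qquad
c_j:=\partial_t(f_j-F)(t_j,\cdot)\to0\ \mbox{ in }W^{1,2}(S^1).
\]
In particular $b_j,b_j',c_j\to0$ uniformly. Fix $\chi\in C^\infty_c(-1,1)$ with
$\chi=1$ near $0$, and define on $Z$
\[
F_j(t,\theta)=F(t,\theta)+\chi(t-t_j)
\Big(b_j(\theta)+\int_\theta^{\theta+t-t_j}c_j(s)\dd s\Big).
\]
Then $F_j$ agrees with $f_j$ to first order along $\{t=t_j\}$. The difference
$F_j-F$ is supported in $Z_2$ and tends to zero in $C^1\cap W^{2,2}$. Hence $F_j$
is an immersion for large $j$, and $\W(F_j)\to\W(F)=0$.

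Cut $\Sigma$ along $\{t=t_j\}$ into the part $\Sigma_+$ on the side $t>t_j$ and
the part $\Sigma_-$ on the side $t<t_j$. Let $f_j^+$ be $f_j|_{\Sigma_+}$
continued by $F_j|_{\{t\leq t_j\}}$, and let $f_j^-$ be $f_j|_{\Sigma_-}$
continued by $F_j|_{\{t\geq t_j\}}$. These are piecewise smooth $C^1$
immersions. Mollifying near the seam changes them arbitrarily little in
$C^1\cap W^{2,2}$, so we may assume that they are smooth and that
\[
\W(f_j^+)+\W(f_j^-)=\W(f_j)+o(1).
\]
In the coordinate $z=e^\zeta$ we have $f_j^+(z)=z$ near $z=0$. Adding this point
gives a closed surface of genus $p_+$, whence $\W(f_j^+)\geq\beta^n_{p_+}$.
Likewise $f_j^-(z)=z$ near $z=\infty$. For $a$ outside its image,
$I_a\circ f_j^-$ therefore extends to a smooth immersion of a closed surface of
genus $p_-$. By Lemma \ref{measure}(b) and the divergence theorem,
\[
\beta^n_{p_-}\leq\W(I_a\circ f_j^-)
=\W(f_j^-)+2\lim_{t\to\infty}\int_0^{2\pi}\partial_t\log|F-a|\dd\theta
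=\W(f_j^-)+4\pi .
\]
Altogether
$\W(f_j)+o(1)\geq\beta^n_{p_+}+\beta^n_{p_-}-4\pi\geq\tilde\beta^n_p$,
which contradicts $\W(f_j)\leq\tilde\beta^n_p-\delta$.
\end{proof}

\end{document}
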